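\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\cQ{\mathcal Q}

\begin{document}

\title{Sharp exponents in the finite size criterion for interface motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodineau and Teixeira proved that a discrete interface in $\Z^d$ is ballistic if boxes of width $L$ and height $L^{1+a}$ are blocked with probability at most $L^{-\rho}$ and correlations decay like $L^{-\alpha}$, with $\alpha$ and $\rho$ large. We prove ballisticity for every $\alpha>0$ and every $\rho>\rho_*+(d-1)(\rho_*/\alpha-1)_+$, where $\rho_*=d(d+a-1)$. Counterexamples show that this threshold is exact in every dimension when the mixing is slow, and in the plane for independent environments. For $d=2$ and $a=1$ it is exact for all $\alpha$.
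\end{abstract}

\maketitle

\section{Introduction}

An elastic interface driven through a disordered material, such as a fluid front in a porous medium \cite{KL}, can stop, advance at a positive speed, or escape more slowly than linearly. For the quenched Edwards--Wilkinson equation, pinning under a weak force was proved in \cite{DDS} and ballistic motion under a strong force in \cite{DS12}. A semi-discrete version was treated in all dimensions in \cite{DS17}, where a sub-ballistic example with extended obstacles is also given.

Whether an interface can stop inside a box is a static question, and it is often a problem of percolation. Bodineau and Teixeira \cite{BT} showed, for a general class of discrete dynamics, that static information of this kind controls the speed. Their theorem has two hypotheses. A box of width of order $L$ and height $L^{1+a}$ is blocked with probability at most $L^{-\rho}$, and $D$ distant cubes of size $L$ are independent up to an error $L^{-\alpha}$. The conclusion is positive speed, provided that for some integer $\gamma>d+2a$
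\begin{equation}\label{e:BT}
D>2\gamma,\qquad \alpha(a+1)>2Dd(\gamma-1),\qquad \rho>d(\gamma-1)(1+2\gamma).
\end{equation}
Recently Fischer and Ingmanns \cite{FI} gave a dynamical criterion, to be checked on a bounded range of scales, for planar curvature flow in media with a finite range of dependence. We know of no improvement of \eqref{e:BT} for the static criterion.

This paper asks which exponents are really needed. We show that decoupling of two cubes is enough, that $\alpha$ can be any positive number, and that \eqref{e:BT} can be replaced by
\begin{equation}\label{e:rhoc}
\rho>\rho_c(\alpha):=\rho_*+(d-1)\Big(\frac{\rho_*}{\alpha}-1\Big)_+,
\qquad \rho_*:=d(d+a-1).
\end{equation}
We also construct transient, non-ballistic interfaces below this threshold. For example, when $d=2$ and $a=1$, condition \eqref{e:BT} requires eleven cubes, $\alpha>88$ and $\rho>88$. Theorems~\ref{t:main} and~\ref{t:sharp} show that, for every $\alpha>0$, the criterion implies ballisticity if
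\[
\rho>\max\{4,\,3+4/\alpha\},
\]
and does not imply it if the opposite strict inequality holds.

The value $\rho_*$ has a simple heuristic explanation. A trap of size $\ell$ delays the interface by at most the volume $\ell^{d+a}$ of its box. Such traps are typically $\ell^{1+\rho/d}$ apart, and the two quantities agree at $\rho=\rho_*$. This is the balance behind the $d$-th moment conditions for greedy lattice paths \cite{CGGK,M}. If $\alpha<\rho_*$, correlations can line the traps up so that their delays add, and this produces the second term of \eqref{e:rhoc}.

From \cite{BT} we take the bound of a crossing time by a volume, the decomposition into layers, and the use of slowly increasing thresholds. Renormalization under a polynomial covariance bound is also used for random walks in \cite{BHT}. To avoid any loss in the exponents, we treat each trap size separately, keep the ratio of consecutive scales fixed, and propagate a moment of order slightly larger than $d$.

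Section~\ref{s:model} states the results. Section~\ref{s:renorm} proves ballisticity, and Section~\ref{s:opt} contains the counterexamples.

\section{Model}\label{s:model}

The setting is that of \cite{BT}. Let $d\ge2$, write sites of $\Z^d$ as $(x,z)\in\Z^{d-1}\times\Z$, and measure distances in the supremum norm $|\cdot|$. The environment is a random field $\omega:\Z^d\to\mathbb R\cup\{-\infty\}$ with translation invariant law $\PP$. A \emph{surface} is a function $S:\Z^{d-1}\to\Z\cup\{-\infty\}$. Its gradient $\nabla S(x)$ lists the differences $S(x+e)-S(x)$ over the $2(d-1)$ unit coordinate vectors $e$. Given a measurable update function $F$ with values in $\{0,1\}$, which vanishes if one of its arguments is $-\infty$, the interface is defined by
\begin{equation}\label{e:evolve}
S_0\equiv0,\qquad S_{t+1}(x)=S_t(x)+F\big(\nabla S_t(x),\omega(x,S_t(x))\big).
\end{equation}
We call $F$ \emph{monotone} if it is non-decreasing in each argument. A surface is \emph{obstructed} at $x$ if $F(\nabla S(x),\omega(x,S(x)))=0$.

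Our mixing assumption is the following.
\begin{itemize}
\item[$(M_\alpha)$] For all large $L$, if $f_1,f_2$ are $[0,1]$-valued functions of $\omega$ in two cubes of side $3L$ at distance at least $L$, then $\operatorname{Cov}(f_1,f_2)\le L^{-\alpha}$.
\end{itemize}
We write $(M_\alpha^+)$ for the stronger property that, for every $D$ and all large $L$, functions on $D$ such cubes satisfy $|\EE\prod f_i-\prod\EE f_i|\le L^{-\alpha}$. The mixing hypothesis of \cite{BT} lies between the two.

Fix integers $a\ge0$ and $h\ge2$. Let $H_L=L^{1+a}$ and
\[
C^{h,L}=[0,3hL)^{d-1}\times[0,H_L),\qquad B^{h,L}=[hL,2hL)^{d-1}\times[0,L).
\]
A surface $S$ \emph{blocks} $C^{h,L}$ if its graph meets $B^{h,L}$, it is non-negative on the base $[0,3hL)^{d-1}$, and it is obstructed at each $x$ in the base with $S(x)\le H_L$. The finite size criterion is
\begin{itemize}
\item[$(W_\rho)$] For all large $L$, $\ \PP[\text{some surface blocks }C^{h,L}]\le L^{-\rho}$.
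\end{itemize}

\begin{theorem}\label{t:main}
Assume $(M_\alpha)$ and $(W_\rho)$ with $\alpha>0$ and $\rho>\rho_c(\alpha)$. Then there are $v,\eta>0$ such that
\[
\liminf_{t\to\infty}\frac{S_t(0)}t\ge v\qquad\PP\text{-a.s.},
\]
and $\PP[\min_{|x|\le t}S_t(x)<vt]\le t^{-\eta}$ for all large $t$.
\end{theorem}

Unlike \cite{BT}, this does not require $F$ to be monotone. The counterexamples, on the other hand, satisfy all the structural hypotheses of \cite{BT}.

\begin{theorem}\label{t:sharp}
Let $a\ge1$, $\alpha>0$ and $0<\rho<\rho_c(\alpha)$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $d\ge2$ and $\alpha<\rho_*/(1+a)$;
\item[(ii)] $d=2$ and $\alpha\ge\rho_*$;
\item[(iii)] $d=2$, $a=1$ and $\alpha<\rho_*=4$.
\end{itemize}
Then there are a monotone $F$ and a translation invariant $\PP$ satisfying $(M_\alpha^+)$ and $(W_\rho)$ for which, almost surely, $S_t(0)\to\infty$ and $\liminf_t S_t(0)/t=0$. In case (ii) the environment is i.i.d.
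\end{theorem}

\begin{remark}
If the blocking probability decays faster than every power, any polynomial rate of mixing gives positive speed. Since $\rho_c(\alpha)\to\infty$ as $\alpha\to0$, case (i) shows that no single value of $\rho$ works for all such rates.
\end{remark}

\section{Renormalization}\label{s:renorm}

Let $T(x,z)=\inf\{t\ge0:S_t(x)>z\}$ be the time at which $(x,z)$ is \emph{passed}. It is non-decreasing in $z$ and vanishes for $z<0$.

Let $m\ge2$ be an integer, to be chosen later. The \emph{scales} are $1,m,m^2,\dots$, and for a scale $\ell$ the \emph{$\ell$-cubes} are the sets $\ell i+[0,\ell)^d$, $i\in\Z^d$. In this section constants $C$ depend only on $d,a,h,\alpha,\rho$, while $C_m$ may also depend on $m$.

Translate $C^{h,2\ell}$ so that $B^{h,2\ell}$ becomes $[0,2h\ell)^{d-1}\times[-\ell,\ell)$. We call the cube $[0,\ell)^d$ \emph{blocked} if some surface blocks this translate, and we extend the definition to all $\ell$-cubes by translation. The event depends on $\omega$ within distance $4h\ell+(2\ell)^{1+a}$ of the cube. For large $\ell$ its probability is at most $\ell^{-\rho}$.

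\begin{lemma}\label{l:step}
If $(x,z)$ lies in an $\ell$-cube which is not blocked, there is a site $(x',z')$ with $z-z'>\ell$, $|x-x'|\le4h\ell$ and
\[
T(x,z)\le T(x',z')+C\ell^{d+a}.
\]
\end{lemma}

\begin{proof}
Let $(x',z')$ maximize $T$ over the layer of sites just below the translated box. For $T(x',z')\le t<T(x,z)$, the surface $S_t$ meets the first two requirements for blocking this box, so it fails the third. Hence some site of the box, or of the layer just above it, is passed at time $t+1$. There are at most $C\ell^{d+a}$ such sites, and each is passed only once.
\end{proof}

The same argument applied to $C^{h,L}$ gives $\PP[\sup_tS_t(0)<L]\le L^{-\rho}$ for large $L$. Therefore
\begin{equation}\label{e:transient}
(W_\rho)\text{ with any $\rho>0$ implies that }S_t(0)\to\infty\text{ a.s.}
\end{equation}

For a site $u$, let $\mathsf r(u)$ be the smallest scale at which the cube containing $u$ is not blocked. An $\ell$-cube is \emph{bad} if it contains a site with $\mathsf r(u)>\ell$. Thus
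\begin{equation}\label{e:nested}
\text{a bad $\ell$-cube contains a blocked cube of every scale $\ell'\le\ell$.}
\end{equation}
A \emph{path} is a sequence of sites in which each step goes down by one and moves horizontally by at most $4h$. Let $n_\ell(\pi)$ be the number of bad $\ell$-cubes met by the path $\pi$. For an $R$-cube $Q$ with $R\ge\ell$, put
\[
Y_\ell(Q)=\frac{\ell^{d+a}}R\max_\pi n_\ell(\pi),
\]
where $\pi$ ranges over paths of $R$ sites starting in the top layer of $Q$. Write $\kappa=d+a-1$. One such path meets at most $CR/\ell$ cubes of scale $\ell$, and all of them together meet at most $C(R/\ell)^d$. Consequently, for fixed $q\ge1$ and large $\ell$,
\begin{equation}\label{e:crude}
Y_\ell(Q)\le C\ell^\kappa,\qquad \EE\,Y_\ell(Q)^q\le C^q\ell^{q\kappa}(R/\ell)^{d-1}\ell^{-\rho}.
\end{equation}

The next lemma extracts from $(M_\alpha)$ a substitute for the decoupling of many cubes. Set $A=8h+1+2^{1+a}$.

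\begin{lemma}\label{l:decouple}
Let $D\ge1$, $N=(101A)^{dD}$, and let $R$ be large. Let $\cQ$ be a finite family of $R$-cubes. For $Q\in\cQ$, let $E_Q$ be an event of probability at most $p\le1$, determined by $\omega$ within distance $AR$ of $Q$. Then
\[
\PP[\text{at least $N$ of the $E_Q$ occur}]\le|\cQ|^D\big(p^D+DR^{-\alpha}\big).
\]
\end{lemma}

\begin{proof}
Identify cubes with their indices in $\Z^d$. We claim that every $I\subset\cQ$ with $|I|\ge(101A)^{dk}$ has a subset $J$ of size $k$ with
\begin{equation}\label{e:J}
\PP\Big[\bigcap_{Q\in J}E_Q\Big]\le p^k+kR^{-\alpha}.
\end{equation}
The lemma follows by a union bound over the sets $J$ of size $D$ which satisfy \eqref{e:J}.

The claim is clear for $k=1$. For $k>1$, the diameter $\Delta$ of $I$ is at least $100A$. By the pigeonhole principle, some $I'\subset I$ has diameter at most $\Delta/20$ and at least $20^{-d}|I|$ elements. Of two points realizing the diameter of $I$, one, say $i$, is at distance at least $0.47\Delta$ from $I'$. Let $L=\lfloor\Delta/20\rfloor R\ge R$. The regions which determine the events indexed by $I'$ and by $i$ have diameters at most $0.08\Delta R\le2L$, and their distance is at least $0.44\Delta R\ge8L$. So they lie in two cubes to which $(M_\alpha)$ applies. Adding $i$ to the subset of $I'$ given by the induction hypothesis proves \eqref{e:J}.
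\end{proof}

We now choose the exponents. The inequality $\rho>\rho_c(\alpha)$ is equivalent to
\[
\rho>d\kappa\qquad\text{and}\qquad\frac{\alpha(d-1+\rho)}{d-1+\alpha}>d\kappa.
\]
For $\theta\in[0,1]$, a weighted geometric mean gives
\[
\min\{R^{-\alpha},(R/\ell)^{d-1}\ell^{-\rho}\}\le
\ell^{-\theta\alpha-(1-\theta)\rho}(R/\ell)^{-\theta\alpha+(1-\theta)(d-1)}.
\]
If $\theta$ is slightly larger than $(d-1)/(d-1+\alpha)$, the exponent of $R/\ell$ is negative and $\theta\alpha+(1-\theta)\rho>d\kappa$. Note also that $\rho>d\kappa>ad$. We can therefore fix $q>d$ and then $\delta>0$ such that
\begin{gather}
2\delta<q-d,\qquad q\kappa+3\delta\le\rho,\qquad 2\delta(1+a)\le\rho-ad,\label{e:delta}\\
\ell^{q\kappa}\min\{R^{-\alpha},(R/\ell)^{d-1}\ell^{-\rho}\}\le R^{-3\delta}\qquad\text{for }1\le\ell\le R.\label{e:min}
\end{gather}

\begin{proposition}\label{p:moment}
There are $m$ and a scale $\ell_0$ such that, for all scales $\ell_0\le\ell\le R$ and every $R$-cube $Q$,
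\[
\PP\big[Y_\ell(Q)>C_m\ell^{-\delta/q}\big]\le R^{-\delta}.
\]
\end{proposition}

\begin{proof}
Fix $D\ge\alpha/\delta$ and let $N$ be as in Lemma~\ref{l:decouple}. Neither depends on $m$. We shall take $m$ large, and then $\ell_0$ large. Fix $\ell\ge\ell_0$, write $Y=Y_\ell$, and define thresholds by $b_\ell=0$ and $b_{mR}=b_R+R^{-\delta/q}$. They are bounded by $C_m\ell^{-\delta/q}$. We prove by induction on $R$ that every $R$-cube satisfies
\begin{equation}\label{e:induct}
\EE\,(Y(Q)-b_R)_+^q\le R^{-2\delta}.
\end{equation}
By Markov's inequality this gives $\PP[Y(Q)>b_{mR}]\le R^{-\delta}$, hence the proposition. For $R=\ell$, \eqref{e:induct} follows from \eqref{e:crude} and \eqref{e:delta}.

Assume \eqref{e:induct} at scale $R$, and let $Q$ be an $mR$-cube. Let $\cQ$ be the family of $R$-cubes met by the paths in the definition of $Y(Q)$. It has at most $Cm^d$ members, arranged in horizontal layers $\cQ_1,\dots,\cQ_m$. Cutting a path into $m$ pieces of $R$ sites yields
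\begin{equation}\label{e:layers}
Y(Q)\le\frac1m\sum_{i=1}^m\max_{Q'\in\cQ_i}Y(Q').
\end{equation}

\emph{Step 1: localization.} For $Q'\in\cQ$ we find an event $E_{Q'}\supset\{Y(Q')>b_{mR}\}$ of probability at most $R^{-\delta}$ which is determined within distance $AR$ of $Q'$. If $R\ge\ell^{1+a}$, the event $\{Y(Q')>b_{mR}\}$ itself has these properties.

If $R<\ell^{1+a}$, let $\ell'$ be the largest scale with $(\ell')^{1+a}\le R$, so that $R^{1/(1+a)}/m<\ell'<\ell$. Let $E_{Q'}$ be the event that the $(4h+1)R$-neighbourhood of $Q'$ contains a blocked $\ell'$-cube. By \eqref{e:nested} it contains $\{Y(Q')>0\}$. It is determined within distance $AR$ of $Q'$, and by \eqref{e:delta}
\[
\PP[E_{Q'}]\le C(R/\ell')^d(\ell')^{-\rho}\le C_mR^{-(\rho-ad)/(1+a)}\le R^{-\delta}.
\]
In both cases, let $\mathcal G$ be the event that fewer than $N$ of the $E_{Q'}$ occur. Lemma~\ref{l:decouple} gives $\PP[\mathcal G^c]\le C_mR^{-\alpha}$.

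\emph{Step 2: few slow cubes.} On $\mathcal G$, fewer than $N$ of the maxima in \eqref{e:layers} exceed $b_{mR}$. Hence $(Y(Q)-b_{mR})_+\le(N/m)\max_{Q'\in\cQ}(Y(Q')-b_R)_+$, and
\[
\EE\big[(Y(Q)-b_{mR})_+^q;\mathcal G\big]\le(N/m)^q\,Cm^dR^{-2\delta}\le\tfrac12(mR)^{-2\delta}.
\]
The last inequality holds for large $m$ because $q-d>2\delta$. This fixes $m$.

\emph{Step 3: many slow cubes.} Using the two bounds in \eqref{e:crude} separately, and then \eqref{e:min},
\[
\EE\big[Y(Q)^q;\mathcal G^c\big]\le C_m\ell^{q\kappa}\min\{R^{-\alpha},(R/\ell)^{d-1}\ell^{-\rho}\}\le C_mR^{-3\delta}.
\]
This is at most $\frac12(mR)^{-2\delta}$ if $\ell_0$ is large. Steps 2 and 3 give \eqref{e:induct} at scale $mR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $R$ be a large scale and $Q=[0,R)^d$. Outside an event of probability $CR^{-\delta}\log R$, no $R$-cube within distance $4hR$ of $Q$ is blocked, and $Y_\ell(Q)\le C_m\ell^{-\delta/q}$ for all scales $\ell\in[\ell_0,R]$. Assume this.

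Start from a site $u_0$ in the top layer of $Q$. Obtain $u_{i+1}$ from $u_i$ by Lemma~\ref{l:step} at scale $\mathsf r(u_i)$, and stop when the height is negative. Consecutive sites can be joined by a path. So the $u_i$ of non-negative height lie on one path $\pi$ of $R$ sites, and in particular $\mathsf r(u_i)\le R$ throughout. Those with $\mathsf r(u_i)=m\ell$ belong to bad $\ell$-cubes, which are distinct because the heights differ by more than $m\ell$. Therefore
\[
T(u_0)\le C\sum_i\mathsf r(u_i)^{d+a}
\le C\ell_0^{d+a}R+Cm^{d+a}R\sum_{\ell_0\le\ell\le R}Y_\ell(Q)\le C'R,
\]
where the last sum is over scales and $C'$ does not depend on $R$.

Thus $S_t\ge R$ on $[0,R)^{d-1}$ for $t\ge C'R$. Given a large $t$, take the largest scale $R\le t/C'$, and put $v=1/(mC')$. The exceptional probabilities are summable over scales, so the first assertion follows from the Borel--Cantelli lemma. The second follows, with $\eta=\delta/2$, by a union bound over boundedly many translates of $Q$.
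\end{proof}

\section{Optimality of the criterion}\label{s:opt}

We prove Theorem~\ref{t:sharp} with two models. Both contain traps of levels $k\ge1$, whose sizes $\ell_k$ are large integers chosen recursively. We take $\ell_k$ so large that $k$ and all parameters and constants of earlier levels are at most $\log\log\ell_k$. The index $k$ is dropped when only one level is involved. Constants $c,C$ do not depend on $k$ or $L$. Transience will follow from \eqref{e:transient}.

We check mixing through the following observation. Suppose that $\beta>\alpha$, and that for every large $L$ we can couple $\omega$ with a field $\tilde\omega$ such that
\begin{equation}\label{e:couple}
\begin{array}{c}
\text{restrictions of $\tilde\omega$ to sets at mutual distance at least $L$ are independent,}\\
\text{and }\PP[\omega\ne\tilde\omega\text{ somewhere in }U]\le CL^{-\beta}\text{ for each cube $U$ of side $3L$.}
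\end{array}
\end{equation}
Then $|\EE\prod f_i-\prod\EE f_i|\le2DCL^{-\beta}$ for $D$ cubes, so $(M^+_\alpha)$ holds.

\subsection{Strong interaction}

Here we treat case (i). Define a monotone rule by
\[
F(g,\omega)=1\quad\Longleftrightarrow\quad\omega\ge1\ \text{ or }\ \big(\min_eg_e\ge0\text{ and }\max_eg_e+\omega\ge0\big).
\]
Sites with $\omega=1$ are \emph{free} and never obstruct. Sites with $\omega=0$ are \emph{ordinary} and obstruct when a neighbour is lower. A \emph{pin}, with $\omega=-K$, also obstructs until some neighbour is higher by $K$.

The quantity $r(d-1+\alpha)-(d-1)$ equals $\rho_c(\alpha)$ at $r=\rho_*/\alpha$. So we can fix $r$ and $\beta$ with
\begin{equation}\label{e:par1}
r>1+a,\qquad\alpha<\beta<\rho_*/r,\qquad\rho':=r(d-1+\beta)-(d-1)>\rho.
\end{equation}
Put $R_k=\lceil\ell_k^r\rceil$, $K_k=\ell_k^{1+a}$ and $\lambda_k=R_k^{-d-\beta}$.

In $V=[0,R]\times[0,\ell]^{d-2}\subset\Z^{d-1}$, choose a self-avoiding nearest neighbour walk $\gamma_0,\dots,\gamma_n$ with $n\ge cR\ell^{d-2}$, such that only consecutive vertices are adjacent and the first coordinate $z_i$ of $\gamma_i$ is non-decreasing. Such a walk is built by induction on the dimension: put a copy of the lower dimensional walk in every second hyperplane, and join the copies alternately at their two ends.

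The \emph{trap} of level $k$ rooted at the origin consists of
\begin{itemize}
\item the pins $(\gamma_i,z_i)$, $1\le i\le n$, with $\omega=-K$;
\item the free sites $(\gamma_i,z)$ with $0\le i\le n$ and $z_i<z\le z_i+K$;
\item all other sites $(x,z)$ with $\operatorname{dist}(x,V)\le1$ and $x_1-2\ell\le z\le x_1$, also free.
\end{itemize}
It lies within distance $3R$ of its root. Its \emph{zone} is the ball of radius $6R$ around the root.

Make each site a root of level $k$ with probability $\lambda_k$, independently over sites and levels. A root is \emph{kept} if its zone meets the zone of no other root of the same or a higher level. Kept roots have disjoint zones. Place a trap at each of them and set $\omega=0$ elsewhere.

Let $\tilde\omega$ be built in the same way from the levels with $R_k\le L/100$. Its value at a site depends only on roots at distance less than $L/2$. It agrees with $\omega$ on a cube of side $3L$ unless a zone with $R_k>L/100$ comes within distance $L$ of that cube. This has probability at most $C\sum_{R_k>L/100}R_k^{-\beta}\le CL^{-\beta}$, so \eqref{e:couple} holds. The next two lemmas complete case (i).

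\begin{lemma}
This model satisfies $(W_\rho)$.
\end{lemma}

\begin{proof}
The pins of a trap lie within distance $\ell$ of a segment of length $R$. Hence the probability that $[0,3hL)^{d-1}\times[0,L)$ contains a pin of a level with $\ell_k>L/2$ is at most
\[
C\sum_{\ell_k>L/2}\lambda_kR_k\ell_k^{d-1}\le CL^{-\rho'}.
\]
Suppose that there is no such pin and that $S$ blocks $C^{h,L}$. We construct a walk on the graph of $S$, starting in $B^{h,L}$. We check below that $S$ is obstructed at every site considered, so that none of them is free.

From an ordinary site, move to a neighbour where $S$ is lower. At a pin $(\gamma_i,z_i)$, in coordinates relative to its root, either some neighbour $y$ has $S(y)<z_i$, or $y=\gamma_{i-1}$ has $S(y)<z_i+K$. Move to $(y,S(y))$. Since this site is not free, either it is the pin $(\gamma_{i-1},z_{i-1})$, or $S(y)<y_1-2\ell$. So a walk which reaches a pin in column $x$ runs backwards along $\gamma$ and leaves the trap, after finitely many steps, in a column $y$ with $y_1\le x_1+1$ and
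\[
S(x)-S(y)>x_1-y_1+2\ell\ge\max\{|x_1-y_1|,\ell+1\}\ge|x-y|.
\]
Until it leaves, its horizontal displacement from $x$ exceeds its loss of height by at most $\ell\le L/2$.

The height of the walk starts below $L$ and never increases. While it is non-negative, the walk is thus within horizontal distance $3L/2$ of its start. The next column is then in the interior of the base, and the next height lies in $[0,L+(L/2)^{1+a}]\subset[0,H_L]$. So $S$ is indeed obstructed there. The walk therefore continues for ever at non-negative heights, although it goes down infinitely often. This is a contradiction.
\end{proof}

\begin{lemma}
In this model $\liminf_tS_t(0)/t=0$ almost surely.
\end{lemma}

\begin{proof}
Consider a kept trap rooted at a non-negative height, and let $t_i=T(\gamma_i,z_i)$ in relative coordinates. For $i\ge1$, some neighbour $y$ of $\gamma_i$ has height at least $z_i+K$ at time $t_i-1$. If $y$ were not on $\gamma$, the ordinary site $(y,z_i+2)$ could not yet have been passed. Hence $y=\gamma_j$ with $j=i\pm1$, and $t_i\ge t_j+K/2$. For $i=n$ we must have $j=n-1$. Then $t_{n-1}<t_n$ forces $j=n-2$ for $i=n-1$, and so on. The last pin is thus not passed by time
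\[
\tau_k=\lfloor nK/3\rfloor\ge cR\ell^{d+a-1}.
\]

Let $\Lambda_k=\lceil k\lambda_k^{-1/d}\rceil$. Since $0<r\beta<\rho_*$, both $R/\Lambda$ and $\Lambda/\tau$ are at most $\ell^{-c}$. Put $\Pi=[0,2\Lambda]^{d-1}\times[0,\tau]$. Almost surely, for all large $k$:
\begin{itemize}
\item $[0,\Lambda]^d$ contains a kept root of level $k$;
\item no zone of level higher than $k$ meets $\Pi$;
\item at most $k^{d+2}\tau/\Lambda$ zones of level $k$ meet $\Pi$.
\end{itemize}
Indeed, the first statement fails with probability at most $e^{-k^d}+Ck^dR^{-\beta}$, the second with probability at most $CR_{k+1}^{-\beta}$, and the third with probability at most $Ck^{-2}$ by Markov's inequality.

Let $(y_0,b_0)$ be the last pin of the trap in the first statement. Join $y_0$ to $y_J=0$ by a nearest neighbour walk in $[0,2\Lambda]^{d-1}$ with $J\le2d\Lambda$. Let $b_{j+1}$ be the smallest $z>b_j$ for which $(y_{j+1},z)$ is not free. This site cannot be passed before $(y_j,b_j)$, so $S_\tau(0)\le\min\{b_J,\tau\}$. Every height in $(b_j,b_{j+1})$ is that of a free site in column $y_{j+1}$. A vertical run of free sites lies in a single trap, and its length is at most $3R_{k-1}$ if the level is below $k$. A zone of level $k$ covers at most $13R$ heights. Counting heights, we get
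\[
S_\tau(0)\le2\Lambda+(3R_{k-1}+1)J+13Rk^{d+2}\tau/\Lambda=o(\tau).\qedhere
\]
\end{proof}

\subsection{Soft interaction}

The free columns used above create correlations at distance $\ell^{1+a}$, which limits $\alpha$. In cases (ii) and (iii) we let the interface build the tall structure itself. From now on $d=2$.

In case (ii), set $r=1$, $R_k=1$ and $K_k=\ell_k^{1+a}$. In case (iii), fix $r\in(1,4/\alpha)$ with $r>\rho-3$, and set $R_k=\lceil\ell_k^r\rceil$ and $K_k=3\ell_k$. In both cases we can fix $s$ with
\begin{equation}\label{e:par2}
r+a+\tfrac34<s/2<r+a+1,\qquad s>1+r+\rho,
\end{equation}
and, in case (iii), also $s>r(2+\alpha)$. Fix $\epsilon\in(0,1/10)$ with $(1+3\epsilon)\rho<s-1-r-7\epsilon$ and, in case (iii), $1+\epsilon<r$. Put
\[
P_k=\ell_k^a,\qquad G_k=\lceil\ell_k^{s/2}\log\ell_k\rceil,\qquad
w_k=2\lceil\ell_k^{1+\epsilon}\rceil,\qquad n_k=\lceil\ell_k^{r+2\epsilon}\rceil.
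\]

Write $p^-=S(x)-S(x-1)$ and $p^+=S(x+1)-S(x)$. We let $F=0$ if and only if one of the following holds for some $k\ge1$:
\[
(A_k)\quad\omega<k,\ \ p^+\le P_k\le p^-;\qquad\qquad
(B_k)\quad\omega\le-k,\ \ p^+\le K_k,\ \ p^-\ge-G_k.
\]
This rule is monotone.

Let $\psi(x,z)=z+2x$. A trap of level $k$ rooted at the origin has the \emph{pins} $(i,-2i)$, $0\le i<R$. In case (iii) it also has a \emph{cushion} $\{|x|\le R,\ -5\ell\le\psi<0\}$. Independently over sites and levels, put each site in a set $\Sigma_k$ with probability $1/\ell_k$. For even $k$, independently make each site a root of level $k$ with probability $\ell_k^{-s}$. There are no traps of odd level.

Starting from $\omega^0\equiv0$, obtain $\omega^k$ from $\omega^{k-1}$ by overwriting, in this order, the sites of $\Sigma_k$ with $k$, the pins of level $k$ with $-k$, and the cushions of level $k$ with $k$. Each site is almost surely overwritten finitely often, and we set $\omega=\lim\omega^k$.

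In case (ii), $\omega$ is i.i.d. In case (iii), a trap lies within distance $7R$ of its root. Omitting the traps with $R_k>L/100$ then gives \eqref{e:couple} with $\beta=s/r-2>\alpha$.

A \emph{$k$-chain} is a sequence of sites in consecutive columns, read from left to right on the graph of some surface, each of which satisfies $(A_j)$ or $(B_j)$ in $\omega^k$ for some $j\le k$. Its height increments lie in $[-G_k,K_k]$, and it contains no site with $\omega^k=k$. A \emph{$k$-pin} is a site with $\omega^k=-k$; we assign to it one trap having it as a pin. Fix an integer $N$, large in terms of $a,r,s,\rho$.

\begin{lemma}\label{l:chain}
The $\ell_k$ can be chosen so that the following hold for every $k\ge1$ and every site $u$.
\begin{itemize}
\item[(a)] Outside an event of probability $\ell_k^{-N}$, every $k$-chain starting at $u$ has length less than $n_k$, has a $k$-pin among any $w_k$ consecutive sites, and contains $k$-pins of fewer than $N$ traps.
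\item[(b)] For $j\ge1$, a $k$-chain of length $5jn_k$ starts at $u$ with probability at most $\ell_k^{-jN/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $k$, noting that there are no non-empty $0$-chains. For (a) it suffices to consider chains of length at most $n_k$, which stay within distance $n_kG$ of $u$.

Consider a stretch of the chain without $k$-pins. If one of its sites fails $(A_k)$, then $p^+\le K_{k-1}<P_k$ there, and the next site fails $(A_k)$ too. So the stretch has two parts. The first satisfies $(A_k)$; it lies on a line of slope $P_k$ and avoids $\Sigma_k$. On the second $\omega^k=\omega^{k-1}$, and it is a $(k-1)$-chain. From a given starting site, either part has length at least $w/2$ with probability smaller than any power of $\ell$ as $\ell\to\infty$. For the first part this follows from the bound $(1-1/\ell)^{w/2}$, and for the second from (b) at level $k-1$. The number of starting sites is polynomial in $\ell$. Hence, if $\ell$ is large, all stretches are shorter than $w$ outside an event of probability $\ell^{-N}/2$.

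Suppose that they are. Successive $k$-pins of the chain then differ in height by at most $G+K+w(P+G_{k-1})\le CG$, and the same is true of $u$ and the first $k$-pin. The pins of one trap differ in height by at most $2R\le G$. So if the chain meets $N$ traps, the roots of the first $N$ lie in a fixed rectangle of sides $Cn_k$ and $CNG$. By \eqref{e:par2}, the expected number of roots in it is at most $CNn_kG\ell^{-s}\le\ell^{-3/2}$. It thus contains $N$ roots with probability at most $\ell^{-3N/2}$. Otherwise the chain has length at most $N(R+w)<n_k$. This proves (a).

A chain of length $5jn_k$ contains $j$ chains of length $n_k$ whose first columns are $5n_k$ apart. There are at most $(11n_kG)^j$ choices for their starting heights. For each choice the $j$ events are independent, because they concern $\omega^k$ in vertical strips more than $2R$ apart. By (a), the probability in (b) is at most $(11n_kG\ell^{-N})^j\le\ell^{-jN/2}$.
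\end{proof}

\begin{lemma}
This model satisfies $(W_\rho)$.
\end{lemma}

\begin{proof}
For large $L$, choose $k$ with $\ell_k^{1+3\epsilon}\le L<\ell_{k+1}^{1+3\epsilon}$. The probability that the rectangle $U=[0,3hL)\times[0,(K_k+1)L]$ contains a pin of level higher than $k$ is at most
\[
C\sum_{j>k}K_kL(L+R_j)\ell_j^{-s}\le\ell_{k+1}^{1+r-s+7\epsilon}\le\tfrac12L^{-\rho}.
\]
Suppose that it contains none and that $S$ blocks $C^{h,L}$. Start at a site of its graph in $B^{h,L}$ and move left while $p^->0$. After fewer than $L$ steps we reach a site $u\in[0,3hL)\times[0,L)$ with $p^-\le0$.

Let $\Gamma$ be the longest $k$-chain along $S$, of length between $0$ and $L$, which starts at $u$. Then
\begin{equation}\label{e:dich}
\text{either $\Gamma$ has length $L$, or the next site of $S$ is higher than $H_L$.}
\end{equation}
Otherwise the next site would be obstructed. It lies in $U$ and has $p^-\le K_k<P_{k+1}$, so the obstruction would have index at most $k$. This forces $|\omega|\le k$, hence $\omega=\omega^k$, at that site, and $\Gamma$ could be extended.

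Suppose first that $L>\max\{5n_k,K_k\}$. Then $(K_k+1)L\le H_L$, so $\Gamma$ has length $L$. Put $j=\lfloor L/5n_k\rfloor$ and note that $L\le\ell^{(r+1)j}$. By Lemma~\ref{l:chain}(b), such a chain exists with probability at most $3hL^2\ell^{-jN/2}\le L^{-\rho-1}$.

Suppose next that $L\le\max\{5n_k,K_k\}$. Outside an event of probability $3hL^2\ell^{-N}\le L^{-\rho-1}$, the conclusion of Lemma~\ref{l:chain}(a) holds for every possible $u$. We show that it contradicts \eqref{e:dich}. In case (ii), $\Gamma$ has length less than $n_k<L$, and the next site has height at most $L+Pn_k+NK\le H_L$.

In case (iii), $L>K$, so $\Gamma$ has length $L$ as above. Let $u''$ be a $k$-pin of $\Gamma$, and let $u'$ be the preceding one, or $u$ if there is none. They are at most $w\le R$ columns apart, and each step raises $\psi$ by at most $K+2\le5\ell$. If $\psi(u')<\psi(u'')$, the last site before $u''$ with $\psi<\psi(u'')$ would lie in the cushion of the trap of $u''$, where $\omega^k=k$. This is impossible. Hence $\psi\le\psi(u)$ at every $k$-pin of $\Gamma$. One of them is at least $L-w\ge L/2$ columns to the right of $u$, so its height is negative. This contradicts $S\ge0$.
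\end{proof}

The following lemma completes the proof of Theorem~\ref{t:sharp}.

\begin{lemma}
Almost surely, $S_{G_k}(0)/G_k\to0$ along even $k$.
\end{lemma}

\begin{proof}
\emph{Step 1: trails.} A \emph{$j$-trail} is a sequence of sites with steps $\pm(1,P_j)$ or $(0,-1)$. A step of the last kind is called a \emph{drop}, and is allowed only from a site with $\omega\ge j$. Condition $(A_j)$ fails when a site is passed. Its three ways of failing correspond to the three kinds of step, so
\begin{equation}\label{e:trail}
\text{if $z\ge0$ and $T(x,z)<\infty$, some allowed step from $(x,z)$ strictly decreases $T$.}
\end{equation}

The set $\Sigma_{\ge j}=\bigcup_{i\ge j}\Sigma_i$ is i.i.d.\ with density at most $2/\ell_j$. Given the start of a trail with $n$ steps and $M$ drops, the drop sites are distinct, and are determined by $M$ horizontal displacements of total absolute value at most $n-M$. If $M\ge22n/\ell_j$, the probability that some such trail has all its drop sites in $\Sigma_{\ge j}$ is therefore at most
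\begin{equation}\label{e:count}
2^M\binom nM(2/\ell_j)^M\le2^{-M}.
\end{equation}

\emph{Step 2: good levels.} Let $\Lambda=\lceil k\ell^{s/2}\rceil$ and $\Xi=[-G^3,G^3]^2$. Almost surely the following hold for all large even $k$.
\begin{itemize}
\item[(E1)] For $j\in\{k-1,k\}$, a $j$-trail in $\Xi$ with $n\le G$ steps and all drop sites in $\Sigma_{\ge j}$ has at most $22n/\ell_j+\log^2\ell$ drops.
\item[(E2)] No trap of level higher than $k$ meets $\Xi$, and at most $\log^4\ell$ traps of level $k$ meet $[-G,G]\times[0,2P_{k-1}G]$.
\item[(E3)] Some trap of level $k$ has its root $u_*=(x_*,z_*)$ in $[-2\Lambda,-\Lambda]\times[\Lambda,2\Lambda]$, its pins avoid $\Sigma_{\ge k+1}$, and no other trap of level $k$ meets
\[
\Pi=\{0\le x-x_*\le G,\ |\varphi_k|\le3PR\},\quad\text{where }\varphi_j(x,z)=z-z_*-P_j(x-x_*).
\]
\end{itemize}
This follows from the Borel--Cantelli lemma. For (E1), sum \eqref{e:count} over $M$, $n$ and the starting site. For (E2), a higher trap meets $\Xi$ with probability at most $1/\ell$, and the expected number of traps in the second statement is at most $\log^3\ell$. For (E3), the square contains no root with probability at most $e^{-k^2}$, and contains at most $Ck^2$ roots on average. A given root violates the other conditions with probability at most $2R/\ell_{k+1}+CGPR\ell^{-s}\le\ell^{-1/2}$.

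The pins of the chosen trap lie in $\Pi$, so $\omega=-k$ on them. Along a $j$-trail, $\varphi_j$ decreases by one at each drop and is otherwise constant.

\emph{Step 3: the root holds until time $G$.} Suppose that $T(u_*)\le G$. Before time $G$ we have $p^-\ge-G$ everywhere. So by $(B_k)$, each pin $(x,z)$ of the chosen trap with $T(x,z)\le G$ satisfies
\begin{equation}\label{e:release}
T(x+1,z+K)<T(x,z).
\end{equation}
We build a $k$-trail along which $T\le T(u_*)$ decreases strictly, with at least $\ell^{r+a}/2$ drops, all from $\Sigma_{\ge k}$. It has at most $G$ steps. This contradicts (E1), since $G/\ell=o(\ell^{r+a})$ by \eqref{e:par2}.

In case (ii), start at $(x_*+1,z_*+K)$ and apply \eqref{e:trail} while $\varphi_k\ge0$. The trail cannot enter column $x_*$ during this time, because $T\ge T(u_*)$ there. So its height stays positive, and it continues until $\varphi_k<0$. This takes at least $K-P$ drops. They are all from $\Sigma_{\ge k}$, as there are no cushions.

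In case (iii), start at $u_*$ and continue while $\varphi_k\ge-PR/2$. We keep the quantity
\[
\chi=\psi-\psi(u_*)=\varphi_k+(P+2)(x-x_*)
\]
non-negative. As $\varphi_k\le0$, this ensures $x\ge x_*$ and $z\ge\Lambda-PR/2>0$. If $\chi>2\ell$, take a step given by \eqref{e:trail}; it lowers $\chi$ by at most $P+2\le2\ell$. If $\chi\le2\ell=K-P$, then $x-x_*<R$, so the current site is $\chi$ units above a pin of the trap. By \eqref{e:release} and the monotonicity of $T$ in $z$, the step $(1,P)$ decreases $T$, and we take it. The trail makes at least $PR/2$ drops. It stays in $\Pi\cap\{\chi\ge0\}$, which meets no cushion, so its drop sites lie in $\Sigma_{\ge k}$.

\emph{Step 4: the delay reaches the origin.} Start a $(k-1)$-trail at $(0,S_G(0)-1)$, where $T\le G$, and apply \eqref{e:trail} while $\varphi_{k-1}\ge0$. By Step 3 it cannot enter column $x_*$ during this time. It therefore stays in the rectangle of (E2), and makes at least $S_G(0)-4P_{k-1}\Lambda$ drops in at most $G$ steps.

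There are no traps of level $k-1$, so each drop site lies in $\Sigma_{\ge k-1}$ or in one of at most $\log^4\ell$ cushions of level $k$. On a cushion, the values of $\varphi_{k-1}$ lie in an interval of length $CP_{k-1}R$, and the trail drops at most once from each value. Removing these intervals leaves at most $\log^4\ell+1$ pieces of the trail, and (E1) applies to each. Hence
\[
S_G(0)\le4P_{k-1}\Lambda+\frac{22G}{\ell_{k-1}}+(\log^4\ell+1)(\log^2\ell+CP_{k-1}R)=o(G).\qedhere
\]
\end{proof}

\section{Conclusion and open problems}

The static criterion implies positive speed above the curve \eqref{e:rhoc}, for every update rule and every polynomial rate of mixing. For $a\ge1$, the curve cannot be lowered when $\alpha<\rho_*/(1+a)$, in any dimension. In the plane it cannot be lowered when $\alpha\ge\rho_*$, even for i.i.d.\ environments, nor for any $\alpha$ when $a=1$.

We have not decided what happens on the curve itself, nor whether it is optimal for the remaining parameters. The main open case is that of i.i.d.\ environments in dimension $d\ge3$. To reach $\rho_*$ there by a construction like ours, a single obstacle would have to make the interface sweep a box of volume $\ell^{d+a}$ almost one site at a time. We do not know whether a monotone nearest neighbour rule can do this.

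\end{document}
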